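\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rhob}{\bar\rho}
\newcommand{\chib}{\bar\chi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ta}{\mathrm{Ta}_p}
\newcommand{\Sel}{H^1_{\{p\}}(G_{\QQ,Np},\chib^{-1})}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
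\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Non-optimal levels via Hida families]{Non-optimal levels of reducible mod $p$ representations via Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a prime and let $\rhob_0$ be an odd sum of two mod $p$ characters of $G_\QQ$. Assuming that a certain Selmer group has dimension at most $1$, Deo constructed cuspidal eigenforms which lift $\rhob_0$ and are new at each of several prescribed primes. His proof rests on deformation theory, a finiteness theorem of Pan and the modularity lifting theorem of Skinner--Wiles. We give a short proof which uses none of these. It computes the length of one congruence module in two ways, at a well chosen point of a Hida family. The upper bound on the Selmer group is not needed. As a consequence, we remove a hypothesis of Vandiver type from Deo's results on a conjecture of Billerey--Menares.
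\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq5$ be a prime and let $\rhob_0$ be an odd, semi-simple, two-dimensional mod $p$ representation of $G_\QQ$. A cuspidal eigenform $f$ \emph{lifts} $\rhob_0$ if the semi-simplified reduction of its $p$-adic Galois representation $\rho_f$ is isomorphic to $\rhob_0$. Which integers are levels of newforms lifting $\rhob_0$?

For irreducible $\rhob_0$, Ribet \cite{Ri3} and Diamond \cite{Dia} showed how to introduce one prime into the level. Their argument cannot simply be repeated, because the form it produces may be old at the primes introduced earlier. Diamond and Taylor \cite{DT} overcame this by proving Ihara's lemma for Shimura curves, and that proof needs irreducibility.

For reducible $\rhob_0$, Deo \cite{Deo} raised the level at any number of primes by a different method. He constructs the lift as a Galois representation, using explicit presentations of deformation rings and Pan's finiteness theorem \cite{Pan}, and then obtains its modularity from Skinner--Wiles \cite{SW}. The aim of this article is to prove his theorems directly, from Hida theory and classical facts about modular curves. We show that one prime can be added to the level of an ordinary newform \emph{without changing the rest of the level}. This step can be repeated.

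\subsection{History}
Mazur \cite{Ma} determined the prime levels at which $1\oplus\omega_p$ occurs in weight $2$, where $\omega_p$ is the mod $p$ cyclotomic character. Squarefree levels in weight $2$ were studied by Ribet and Yoo \cite{Y}, and by Wake and Wang-Erickson \cite{WWE}. In higher weight, Billerey--Menares \cite{BM1,BM2} and Dummigan--Fretwell \cite{DF} added one prime to the level by computing constant terms of Eisenstein series, and \cite[Conjecture 3.2]{BM1} predicts all the squarefree levels of $1\oplus\omega_p^{k-1}$. Kumar and Mishra \cite{KM} treat certain products of two primes by similar means. For more primes, their method gives newness only at some of them.

Levels divisible by the square of a prime were considered by Lang--Wake \cite{LW}. Recently Lang, Pollack and Wake \cite{LPW} have counted the newforms of such levels using modular representation theory. We know of no proof of the theorems of \cite{Deo} in their full generality other than the original one.

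\subsection{Set-up and main results}

\begin{setup}\label{setup}
Let $N\geq1$ satisfy $p\nmid N\phi(N)$, and let $\FF$ be a finite field of characteristic $p$. Let $\chib_1,\chib_2:G_{\QQ,Np}\to\FF^\times$ be characters such that $\rhob_0=\chib_1\oplus\chib_2$ is odd, and put $\chib=\chib_1\chib_2^{-1}$. Assume that:
\begin{enumerate}
\item $\chib_2$ is unramified at $p$, and $\chib_1|_{I_p}=\omega_p^{k_0-1}$ with $1<k_0<p$;
\item the prime-to-$p$ Artin conductor $N_0$ of $\rhob_0$ divides $N$;
\item $\chib\neq\omega_p^{-1}$.
\end{enumerate}
Fix an integer $k>2$ with $k\equiv k_0\pmod{p-1}$. Let $L=\ell_1\cdots\ell_r$ be a product of $r\geq0$ distinct primes with $\ell_i\nmid Np$, $p\nmid\ell_i-1$ and $\chib|_{G_{\QQ_{\ell_i}}}=\omega_p$.
\end{setup}

Let $\Sel$ be the group of classes in $H^1(G_{\QQ,Np},\chib^{-1})$ whose restriction to $G_{\QQ_p}$ is zero.

\begin{thm}\label{thmA}
In Set-up~\ref{setup}, suppose $\Sel\neq0$. Then $\rhob_0$ is lifted by a newform of weight $k$ and level $ML$ for some $M\mid N$.
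\end{thm}

\begin{thm}\label{thmB}
In Set-up~\ref{setup}, suppose $\Sel=0$. Let $\ell_0\nmid Lp$ be a prime with $p\nmid\ell_0-1$ and $\chib|_{G_{\QQ_{\ell_0}}}=\omega_p^{-1}$. Then $\ell_0\nmid N$, and $\rhob_0$ is lifted by a newform of weight $k$ and level $M\ell_0L$ for some $M\mid N$.
\end{thm}

\begin{thm}\label{thmC}
Under the hypotheses of Theorem~\ref{thmB}, suppose also that $p\mid\ell_0+1$. Then $\rhob_0$ is lifted by a newform of weight $k$ and level $M\ell_0^2L$ for some $M\mid N$.
\end{thm}

\begin{rem}
These statements contain Theorems 1.2, 1.3 and 1.12 of \cite{Deo}, respectively. Indeed, a newform of level $ML$ gives an eigenform of level $NL$ which is new at every $\ell_i$, and similarly in the other cases. Our hypotheses are weaker. The first theorem is proved there when the Selmer group has dimension exactly $1$, and the other two exclude $\chib=\omega_p$ when $p\mid\ell_0+1$. Moreover, \cite[Set-up 1.1]{Deo} imposes (3) on $G_{\QQ_p}$ and has a further condition on the primes dividing $N$.
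\end{rem}

Call an integer $M$ prime to $p$ an \emph{ordinary level} if it is the exact level of a $p$-ordinary newform of weight $k$ lifting $\rhob_0$. The next result reduces all three theorems to the case $L=1$, provided that the form found in that case is ordinary.

\begin{thm}\label{raise}
Let $\rhob_0$ and $k$ be as in Set-up~\ref{setup}, and let $M$ be any ordinary level. If $\ell\nmid Mp$ is a prime with $p\nmid\ell-1$ and $\chib|_{G_{\QQ_\ell}}=\omega_p$, then $M\ell$ is an ordinary level.
\end{thm}

We obtain the following cases of the conjecture of Billerey--Menares.

\begin{cor}\label{cor}
Let $k_0$ be even with $2<k_0<p-1$, and let $k>2$ satisfy $k\equiv k_0\pmod{p-1}$. Let $L$ be a product of distinct primes $\ell$ with $\ell^{k_0-2}\equiv1$ and $\ell\not\equiv1\pmod p$.
\begin{enumerate}
\item If $p\mid B_{k_0}$, then $1\oplus\omega_p^{k_0-1}$ is lifted by a newform of weight $k$ and level $\Gamma_0(L)$.
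\item If $p\nmid B_{k_0}$ and $\ell_0\nmid L$ is a prime with $\ell_0^{k_0}\equiv1$ and $\ell_0\not\equiv1\pmod p$, the same holds for $\Gamma_0(\ell_0L)$. If moreover $p\mid\ell_0+1$, it also holds for $\Gamma_0(\ell_0^2L)$.
\end{enumerate}
\end{cor}

Part (2) is \cite[Corollaries 1.8 and 1.14]{Deo}. Part (1) is \cite[Corollary 1.7]{Deo} without the assumption that the $\omega_p^{k_0}$-part of the class group of $\QQ(\zeta_p)$ vanishes.

\subsection{Sketch of the proofs of the main results}
To prove Theorem~\ref{raise}, put the given newform in a Hida family, and let $\alpha,\beta$ be the eigenvalues of $\Frob_\ell$ on it. The function $\alpha-\ell\beta$ is not a unit, so it vanishes at a height one prime $\fp$. The Weil bound shows that $\fp$ does not have weight $2$, whereas a reducible point with $\alpha=\ell\beta$ must have weight $2$. So the Galois representation at $\fp$ is irreducible.

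At such a point, the monodromy at $\ell$ is measured by a single element $x$ of the Hecke algebra. For each $D\mid M$, the module of congruences between $\ell$-old and $\ell$-new families of level $D\ell$ is then a cokernel in two ways: of Ribet's $2\times2$ matrix on the old part, and of $x$ on the new part. Taking lengths equates a sum over old families with a sum over new families. Inclusion--exclusion over $D$ leaves only the families of conductor exactly $M$ on one side and exactly $M\ell$ on the other. The first side is positive, hence so is the second.

Several ingredients are borrowed. The description of the congruence module on the old part is Ribet's \cite{Ri2}. Relations between monodromy and congruence modules appear in Ribet--Takahashi \cite{RT} and Khare \cite{Kh}. Level raising in $p$-adic families has been studied in \cite{EPW,Ne,Th}, and the idea of moving from a reducible maximal ideal to an irreducible prime of dimension one goes back to \cite{SW}. The observation that reducibility forces weight $2$ is used, for a different purpose, in \cite[Proposition 3.1]{Deo}. Our contribution is to combine this choice of $\fp$ with the count over the divisors of $M$, which takes the place of both Shimura curves and modularity lifting.

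The cases with $L=1$ use known methods, and we include the proofs. For Theorems~\ref{thmA} and~\ref{thmB} we use Eisenstein series as in \cite{Ri1,BM2,DF}. For Theorem~\ref{thmC} we use a variant of the projectivity argument of \cite{LPW}, which builds on work of Serre.

\subsection{Organization of the paper}
Theorem~\ref{raise} is proved in \S\ref{sec:str}. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are deduced in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}, and the corollary in \S\ref{sec:cor}.

\subsection{Notations and conventions}
We write $G_{\QQ,Np}$ for the largest quotient of $G_\QQ$ unramified outside $Np\infty$, $I_q\subset G_{\QQ_q}$ for inertia and decomposition groups at $q$, $\Frob_q$ for an arithmetic Frobenius and $\chi_p$ for the $p$-adic cyclotomic character. Put $\cO=W(\FF)$, and fix embeddings of $\cO$ and of $\overline\QQ\subset\mathbb C$ in $\overline\QQ_p$. Levels refer to $\Gamma_1$ unless stated otherwise. An eigenform is \emph{ordinary} if its $T_p$- or $U_p$-eigenvalue is a $p$-adic unit. We write $\sigma_0(t)$ for the number of positive divisors of $t$, with $\sigma_0(t)=0$ if $t\notin\ZZ$.

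\section{Structure of ordinary Tate modules}\label{sec:str}

\subsection{Hida families}\label{sec:hida}
For $p\nmid D$ and $m\geq1$, let $J_1(Dp^m)$ be the Jacobian of the modular curve over $\QQ$ classifying elliptic curves with a point of order $Dp^m$. Hecke operators act covariantly on its Tate module. Let $H_m(D)$ be the direct summand of $\Ta J_1(Dp^m)\otimes\cO$ belonging to the ordinary eigenforms which lift $\rhob_0$, and put $H(D)=\varprojlim_mH_m(D)$. This is a module over $\Lambda=\cO[[T]]$, where $1+T$ acts as the diamond operator of $1+p\in\ZZ_p^\times$.

Fix $M'$ with $H(M')\neq0$. Let $\TT$ be the $\Lambda$-algebra of endomorphisms of $H(M')$ generated by $T_q$ and $\langle q\rangle$ for the primes $q\nmid M'p$. It is a reduced local ring, finite and torsion-free over $\Lambda$, and it acts on $H(D)$ for all $D\mid M'$. A \emph{family} is a minimal prime $\fq$ of $\TT$, so $\TT_\fq$ is a field. We use the following standard facts of Hida theory \cite{H1,H2,Wi}; for the first, see \cite[Theorem 3.1]{H2} or \cite[\S1.4]{Oh}.

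\begin{enumerate}
\item[(H1)] $H(D)$ is finite free over $\Lambda$, and $H_m(D)=H(D)/((1+T)^{p^{m-1}}-1)H(D)$.
\item[(H2)] A family $\fq$ has a conductor $N_\fq\mid M'$ and a representation $\rho_\fq:G_{\QQ,N_\fq p}\to\GL_2(\TT_\fq)$ such that
\[
H(D)_\fq\simeq\rho_\fq^{\oplus\sigma_0(D/N_\fq)}\qquad(D\mid M').
\]
For $q\nmid N_\fq p$, the characteristic polynomial of $\Frob_q$ on $H(N_\fq)_\fq$ is $X^2-T_qX+q\langle q\rangle$. The restriction $\rho_\fq|_{G_{\QQ_p}}$ has an unramified quotient of dimension one. The trace and determinant of $\rho:=\prod_\fq\rho_\fq$ are continuous functions $G_\QQ\to\TT$.
\item[(H3)] Let $\kappa\geq2$ be an integer and $\zeta$ a $p$-power root of unity. An $\cO$-algebra map $\TT/\fq\to\overline\QQ_p$ with $1+T\mapsto\zeta(1+p)^{\kappa-2}$ gives the eigenvalues of an ordinary cuspidal eigenform of weight $\kappa$ whose conductor has prime-to-$p$ part $N_\fq$. If $\zeta=1$, this form has level $N_\fq p$. Every ordinary cuspidal eigenform of weight at least $2$ and level $M'p^m$ lifting $\rhob_0$ arises in this way.
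\end{enumerate}

Since $\TT/\fq$ is a finite extension of $\Lambda$, each family has a member with $\kappa=k$ and $\zeta=1$. Its character is trivial at $p$ because $k\equiv k_0\pmod{p-1}$. Being ordinary of weight $k>2$, it is therefore old at $p$. Hence \emph{a divisor of $M'$ is an ordinary level if and only if it is the conductor of a family}.

\subsection{Increasing the level}
For the rest of this section, let $M$ and $\ell$ be as in Theorem~\ref{raise}. Take $M'=M\ell$ and fix a family $\fq_0$ of conductor $M$. Let $g_\ell\in G_{\QQ_\ell}$ lift $\Frob_\ell$, let $i_\ell\in I_\ell$ lift a generator of the $\ZZ_p$-quotient of $I_\ell$, and put $n=i_\ell-1$.

We have $\chib_1(g_\ell)=\ell\chib_2(g_\ell)\neq\chib_2(g_\ell)$. By Hensel's lemma, the characteristic polynomial of $\rho(g_\ell)$ has roots $\alpha,\beta\in\TT^\times$ lifting $\chib_1(g_\ell)$ and $\chib_2(g_\ell)$. Thus $\alpha-\beta$ is a unit and $\alpha-\ell\beta$ is not.

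Let $D\mid M$, and let $J_m$ be the Jacobian of the modular curve $X_m$ of level $\Gamma_1(Dp^m)\cap\Gamma_0(\ell)$. As $p\nmid\ell-1$ and $\rhob_0$ is unramified at $\ell$, we may identify $H_m(D\ell)$ with the corresponding summand of $\Ta J_m\otimes\cO$. The two degeneracy maps $X_m\to X_1(Dp^m)$ induce $\TT[G_\QQ]$-linear maps
\[
\pi^*:H(D)^2\to H(D\ell),\qquad\pi_*:H(D\ell)\to H(D)^2.
\]
The composite $\pi_*\pi^*$ has diagonal entries $\ell+1$ and off-diagonal entries $\langle\ell\rangle^{-1}T_\ell$ and $T_\ell$. On $H(D)$ we have $T_\ell=\alpha+\beta$ and $\ell\langle\ell\rangle=\alpha\beta$. So $\pi_*\pi^*$ is given by a matrix $\Theta\in M_2(\TT)$ which is independent of $D$, and
\begin{equation}\label{det}
\det\Theta=(\ell+1)^2-\frac{\ell(\alpha+\beta)^2}{\alpha\beta}=\frac{(\alpha-\ell\beta)(\beta-\ell\alpha)}{\alpha\beta}.
\end{equation}

The next lemma collects the geometry that we need.

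\begin{lem}\label{geom}
Let $D\mid M$.
\begin{enumerate}
\item $\pi_*$ is surjective, $\pi_*\pi^*$ is injective, and the cokernel of $\pi^*$ is free over $\Lambda$.
\item $U_\ell$ preserves $\ker\pi_*$. On $H(D\ell)$ we have $ng_\ell=U_\ell n$ and $g_\ell n=\ell\,ng_\ell$.
\item $T\cdot(\ker\pi_*\cap\ker n)\subset nH(D\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Ihara's lemma \cite[Theorem 4.1]{Ri2} says that $\pi^*:J_1(Dp^m)^2\to J_m$ is injective. So on Tate modules $\pi^*$ is injective modulo $p$ and, by duality, $\pi_*$ is surjective. By (H1) and Nakayama's lemma, the $\Lambda$-adic map $\pi_*$ is surjective and $\pi^*$ is a split injection of $\Lambda$-modules. By \eqref{det} and the Weil bound, $\pi_*\pi^*$ is injective for each $m$, hence in the limit.

The space $H_m(D\ell)[1/p]$ is the direct sum of its $\ell$-old part $\im\pi^*$ and its $\ell$-new part $\ker\pi_*$, both stable under $U_\ell$. On the first, $n=0$. Over $\overline\QQ_p$, the second is a sum of representations $\rho_f$ whose restrictions to $G_{\QQ_\ell}$ are ramified and of the form $\smat{\lambda\chi_p}{*}{0}{\lambda}$, where $\lambda$ is unramified and $\lambda(g_\ell)$ is the $U_\ell$-eigenvalue of $f$ (\cite{Ca}, \cite[Theorem 3.1]{DDT}). This gives (2). It also shows that $\ker n=\im n$ on the new part. So an element of $H_m(D\ell)$ killed by $\pi_*$ and $n$ is torsion in $H_m(D\ell)/nH_m(D\ell)$.

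The torsion subgroup of $\Ta J_m/n\Ta J_m$ is the $p$-part of the component group $\Phi$ of the N\'eron model of $J_m$ at $\ell$ \cite[\S11]{Gr}. The group $\Phi$ is canonically a subquotient of the free abelian group on the components of the special fibre of a regular model of $X_m$ \cite[\S9.6, Theorem 1]{BLR}. As $Dp^m\geq5$, the Deligne--Rapoport model \cite{DR} is regular. Its special fibre has two components, and the diamond operators preserve each of them. Hence $T$ kills the $p$-part of $\Phi$. This proves (3) for each $m$, and (3) follows in the limit by compactness.
\end{proof}

\subsection{An irreducible point of the family}
The local domain $\TT/\fq_0$ has dimension $2$, and $\alpha-\ell\beta$ is not a unit. By Krull's principal ideal theorem, there is a prime $\fp$ of $\TT$, neither minimal nor maximal, which contains $\fq_0$ and $\alpha-\ell\beta$. We allow $p\in\fp$. Both $\TT/\fp$ and $A:=\TT_\fp$ have dimension one.

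\begin{lem}\label{point}
The element $T$ is a unit in $A$. Moreover, $\prod_{\fq\subset\fp}\rho_\fq$ has a basis in which $g_\ell$ acts as $\smat{\alpha}{0}{0}{\beta}$ and the image of $A[G_\QQ]$ is $M_2(A)$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{notwt2}
(1+T)^{p^j}-1\notin\fp\qquad\text{for all }j\geq0.
\end{equation}
Otherwise the one-dimensional domain $\TT/\fp$ is finite over $\cO$, so it embeds in $\overline\QQ_p$. By (H3) we get a cusp form of weight $2$ and level prime to $\ell$ whose Frobenius eigenvalues at $\ell$ have ratio $\ell$. This contradicts the Weil bound. In particular $T\notin\fp$.

Write $\rho(g)=\smat{a_g}{b_g}{c_g}{d_g}$ in a basis with $\rho(g_\ell)=\smat{\alpha}{0}{0}{\beta}$. As $\alpha-\beta$ is a unit, $\rho(\TT[G_\QQ])$ contains the two diagonal idempotents. Taking traces against them gives $a_g,d_g\in\TT$, and so
\[
b_gc_h=a_{gh}-a_ga_h=d_{hg}-d_hd_g\in\TT.
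\]

Suppose that all the $b_gc_h$ lie in $\fp$. Then $a$ and $d$ are characters $G_{\QQ,Mp}\to(\TT/\fp)^\times$. They lift $\chib_1$ and $\chib_2$ in this order, as one sees at $g_\ell$. For $g\in I_p$, (H2) shows that $1$ is an eigenvalue of $\rho(g)$, so $(a_g-1)(d_g-1)=0$ in $\TT/\fp$. A group is not the union of two proper subgroups, and $\chib_1$ is ramified at $p$. Hence $d$ is unramified at $p$, and so has finite order by class field theory. Now in $\TT/\fp$ we have
\[
\langle\ell\rangle=\ell^{-1}\alpha\beta=\beta^2=d_{g_\ell}^2,
\]
which is a root of unity. Since $\ell$ topologically generates an open subgroup of $\ZZ_p^\times$, this contradicts \eqref{notwt2}.

So $b_{g_0}c_{h_0}\in A^\times$ for some $g_0,h_0$. Rescale a basis vector of $\prod_{\fq\subset\fp}\rho_\fq$ so that $b_{g_0}=1$. Then every $c_h$ lies in $A$ and $c_{h_0}$ is a unit, so every $b_g$ lies in $A$. The image of $A[G_\QQ]$ is thus contained in $M_2(A)$ and contains the four matrix units.
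\end{proof}

For $D\mid M\ell$, the module $H(D)_\fp$ has no $\Lambda$-torsion, so it embeds in $\bigoplus_{\fq\subset\fp}H(D)_\fq$. By (H2), the action of $A[G_\QQ]$ on it therefore factors through $M_2(A)$.

\subsection{Relationship between $H(D\ell)$ and $H(D)$}

\begin{prop}\label{exact}
There is an element $x\in A$ such that, for every $D\mid M$, the sequence
\[
0\to H(D)_\fp^2\xrightarrow{\ \pi^*\ }H(D\ell)_\fp\xrightarrow{\ x\ }H(D\ell)_\fp\xrightarrow{\ \pi_*\ }H(D)_\fp^2\to0
\]
is exact.
\end{prop}

\begin{proof}
The relation $g_\ell n=\ell\,ng_\ell$ holds in $M_2(A)$, which acts faithfully on $H(M\ell)_\fp$. As $\ell-1$ is a unit, it forces $n=\smat{0}{u}{v}{0}$ with $u,v\in A$. Put
\[
x=u+v,\qquad s=\smat{0}{1}{1}{0},\qquad H=H(D\ell)_\fp.
\]
Since $x=sn+ns$ and $n$ kills $H(D)_\fp$, so does $x$. Hence the sequence is a complex. It is exact at both ends by Lemma~\ref{geom}(1).

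On $H$, the relation $ng_\ell=U_\ell n$ says that $(U_\ell-\beta)u=0$ and $(U_\ell-\alpha)v=0$. So the operator $\epsilon=(U_\ell-\alpha)/(\beta-\alpha)$, which commutes with $M_2(A)$, satisfies $\epsilon u=u$ and $\epsilon v=0$. It follows that the endomorphism $\nu=\smat{0}{\epsilon}{1-\epsilon}{0}$ of $H$ satisfies
\[
n=x\nu,\qquad n\nu=0,\qquad s\nu+\nu s=1.
\]
Both $s$ and $\nu$ preserve $\ker\pi_*$. As $T$ is a unit in $A$, Lemma~\ref{geom}(3) gives
\[
\nu(\ker\pi_*)\subset\ker\pi_*\cap\ker n\subset nH\subset xH.
\]
Hence every $z\in\ker\pi_*$ satisfies $z=s\nu z+\nu sz\in xH$. Thus $\ker\pi_*=xH$.

For each family $\fq\subset\fp$, the kernel and the cokernel of $x$ on the vector space $H_\fq$ have the same dimension, which we now know is that of $H(D)_\fq^2$. So $\ker x/\im\pi^*$ is $\Lambda$-torsion. It vanishes because $H/\im\pi^*$ has no $\Lambda$-torsion, by Lemma~\ref{geom}(1).
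\end{proof}

For a family $\fq\subset\fp$ and a matrix $Y\in M_t(A)$, let $e_\fq(Y)$ be the length over $A$ of the cokernel of $Y$ on $(A/\fq A)^t$. We recall the usual additivity formula.

\begin{lem}\label{len}
Let $V$ be a finitely generated $A$-module such that $Y$ is injective on $V^t$. Then
\[
\length(V^t/YV^t)=\sum_{\fq:\,V_\fq\neq0}\dim(V_\fq)\,e_\fq(Y)<\infty.
\]
\end{lem}

\begin{proof}
If $V_\fq\neq0$, injectivity gives $\det Y\notin\fq A$. The module $V$ has a finite filtration whose graded pieces are $\dim(V_\fq)$ copies of $A/\fq A$ for each $\fq$, together with copies of the residue field. The length of the cokernel of $Y$ minus the length of its kernel is additive in exact sequences. It equals $e_\fq(Y)$ for the piece $A/\fq A$, and $0$ for the residue field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{raise}]
Let $D\mid M$ and put $W=H(D\ell)_\fp/\im\pi^*$. By Proposition~\ref{exact}, $W\simeq\ker\pi_*$. The element $x$ is injective on this module, since $\ker\pi_*\cap\ker x=\ker\pi_*\cap\im\pi^*=0$. The proposition also gives the two descriptions of the congruence module:
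\begin{equation}\label{two}
W/xW=H(D\ell)_\fp/(\ker\pi_*+\im\pi^*)\simeq H(D)_\fp^2/\Theta H(D)_\fp^2.
\end{equation}
Let $\fq\subset\fp$ be a family. By (H2), $\dim H(D)_\fq=2\sigma_0(D/N_\fq)$, while $\dim W_\fq$ is $2\sigma_0(D\ell/N_\fq)$ if $\ell\mid N_\fq$ and $0$ otherwise. For $d\mid M$, put
\[
\mathrm{old}(d)=\sum_{\fq\subset\fp,\ N_\fq=d}e_\fq(\Theta),\qquad
\mathrm{new}(d)=\sum_{\fq\subset\fp,\ N_\fq=d\ell}e_\fq(x).
\]
These numbers do not depend on $D$. Applying Lemma~\ref{len} to both sides of \eqref{two}, we see that they are finite and that
\[
\sum_{d\mid D}\sigma_0(D/d)\,\mathrm{new}(d)=\sum_{d\mid D}\sigma_0(D/d)\,\mathrm{old}(d)\qquad\text{for every }D\mid M.
\]
By induction on $D$, we get $\mathrm{new}(D)=\mathrm{old}(D)$ for every $D\mid M$. Now $\det\Theta\in\fp$ by \eqref{det}, so $\mathrm{old}(M)\geq e_{\fq_0}(\Theta)>0$. Hence $\mathrm{new}(M)>0$, and there is a family of conductor $M\ell$.
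\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

Let $\chi$, $\psi_1$, $\psi_2$ and $\psi$ be the Teichm\"uller lifts of $\chib$, $\chib_1\omega_p^{1-k}$, $\chib_2$ and $\chib\omega_p^{1-k}$, viewed as primitive Dirichlet characters. The conductors of $\psi_1$ and $\psi_2$ have product $N_0$. The conductor $F$ of $\psi=\psi_1\psi_2^{-1}$ divides $N_0$, and $\psi(-1)=(-1)^k$. Since $\chib\omega_p\neq1$ and $\chi(p)=0$, the Kummer congruences \cite[Theorem 5.11, Corollary 5.13]{Wa} say that
\begin{equation}\label{kummer}
L(1-k,\psi)\equiv-B_{1,\chi}\pmod p,
\end{equation}
both sides being $p$-integral.

\begin{prop}\label{eis}
Suppose that either
\begin{enumerate}
\item[(a)] $q=1$ and $B_{1,\chi}\equiv0\pmod p$, or
\item[(b)] $q\neq p$ is a prime with $p\nmid q-1$ and $\chib|_{G_{\QQ_q}}=\omega_p^{-1}$.
\end{enumerate}
Then some divisor of $\operatorname{lcm}(N_0,q)$ is an ordinary level.
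\end{prop}

\begin{proof}
Put $c_0=L(1-k,\psi)/2\in\cO$. The Eisenstein series
\[
E(z)=c_0+\sum_{j\geq1}\Big(\sum_{d\mid j}\psi(d)d^{k-1}\Big)e^{2\pi ijz}
\]
has weight $k$, level $F$ and character $\psi$, and is a multiple of $\sum_{(c,d)\neq(0,0)}\psi^{-1}(d)(cFz+d)^{-k}$ \cite[\S4.5]{DiSh}. So for $\gamma=\smat abcd\in\SL_2(\ZZ)$, the constant term of $E|_k\gamma$ is $\psi^{-1}(a)c_0$ if $F\mid c$, and $0$ otherwise.

In case (a), put $E'=E$. In case (b), we have $q\nmid F$ and $\psi(q)q^k\equiv1\pmod p$, and we put $E'(z)=E(z)-E(qz)$. The matrix $\smat q001\gamma$ equals $\gamma'\smat q001$ if $q\mid c$, and $\gamma'\smat1{*}0q$ if $q\nmid c$, where $\gamma'\in\SL_2(\ZZ)$ has first column $(a,c/q)$ or $(qa,c)$ respectively. Hence the constant term of $E'|_k\gamma$ is $0$ or $\psi^{-1}(a)c_0(1-\psi(q)^{-1}q^{-k})$.

In both cases, $E'$ reduces to a non-zero mod $p$ cusp form of level $Fq$. It is an eigenvector for the diamond operators, and for $T_w$ with eigenvalue $1+\psi(w)w^{k-1}$ for each prime $w\nmid Fq$, including $w=p$. As $p\geq5$ and $k\geq2$, mod $p$ cusp forms lift to characteristic zero \cite[Lemma 1.9]{Ed}, and so do their systems of eigenvalues \cite[Lemme 6.11]{DS}. We obtain an ordinary newform $f$ of weight $k$ and level dividing $Fq$ which lifts $\chib\oplus1$. Its character is $\psi$, because $p\nmid\phi(Fq)$.

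The newform attached to $f\otimes\psi_2$ is ordinary and lifts $\rhob_0$. It remains to bound its level. At a prime $w\nmid pq$, the level of $f$ and the conductor of its character have the same valuation. So $\rho_f\otimes\psi_2$ restricts to $\psi_1\oplus\psi_2$ on $I_w$, and its conductor has the same valuation at $w$ as $N_0$. At the prime $q$ of case (b), $f$ is unramified or an unramified twist of Steinberg. The conductor exponent of $f\otimes\psi_2$ at $q$ is then at most $1$ if $\psi_2$ is unramified at $q$. Otherwise it is twice that of $\psi_2$, which is the exponent of $q$ in $N_0$.
\end{proof}

Now let $c\in\Sel$ be non-zero. Suppose that $c$ is ramified at a prime $q\mid N$. Then $H^1(I_q,\chib^{-1})^{\Frob_q}\neq0$. Since $I_q$ is an extension of $\ZZ_p(1)$ by a group of order prime to $p$, this forces $\chib^{-1}|_{G_{\QQ_q}}=\omega_p$. Also $p\nmid q-1$, as $p\nmid\phi(N)$. So (b) holds.

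Otherwise $c$ is unramified everywhere. Let $K$ be the field cut out by $\chib$, whose degree is prime to $p$. Restricting $c$ to $G_K$ shows that the $\chi^{-1}$-component of $\mathrm{Cl}(K)\otimes\cO$ is non-zero. As $\chib^{-1}\neq\omega_p$, Stickelberger's theorem \cite[Theorem 6.10]{Wa} implies that $B_{1,\chi}$ annihilates this component. So (a) holds.

In either case, Proposition~\ref{eis} gives an ordinary level $M\mid N$. Applying Theorem~\ref{raise} to $\ell_1,\dots,\ell_r$ in turn shows that $ML$ is an ordinary level.\qed

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

We first check that no divisor of $N$ is an ordinary level. Suppose that $f$ is an ordinary newform of level dividing $N$ which lifts $\rhob_0$. As $\rho_f$ is irreducible, Ribet's lemma \cite[Proposition 2.1]{Ri1} gives a lattice whose reduction is a non-split extension $\smat{\chib_2}{*}{0}{\chib_1}$, over a finite extension of $\FF$. By ordinarity, the reduction has a $G_{\QQ_p}$-stable line with unramified quotient. Since $\chib_1$ is ramified at $p$, this line differs from the line carrying $\chib_2$. So the extension splits on $G_{\QQ_p}$, contradicting $\Sel=0$.

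Proposition~\ref{eis}(b) with $q=\ell_0$ gives an ordinary level dividing $\operatorname{lcm}(N_0,\ell_0)$. It does not divide $N$. Hence $\ell_0\nmid N$, and this level is $M\ell_0$ with $M\mid N$. By Theorem~\ref{raise}, $M\ell_0L$ is an ordinary level.\qed

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

Write $\ell=\ell_0$. By \S\ref{sec:B}, $M\ell$ is an ordinary level for some $M\mid N$. By (H3), $\rhob_0$ is lifted by an ordinary eigenform $f$ of weight $2$ and level $M\ell p$ which is new at $\ell$. Its character is unramified at $\ell$ because $p\nmid\ell-1$, so $f$ is a twist of Steinberg at $\ell$.

Let $X$ be the compact, disconnected, complex modular curve of adelic level $K_1(Mp)\cap K(\ell)$. The group $\GL_2(\FF_\ell)$ acts on $X$ and commutes with the Hecke correspondences away from $\ell$. Let $C\subset\SL_2(\FF_\ell)$ be a subgroup of order $p$, with generator $\gamma$. As $Mp\geq5$, stabilizers in $\GL_2(\FF_\ell)$ are trivial away from the cusps and have order $\ell$ at the cusps. So $C$ acts freely on $X$.

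Let $\fm$ be the maximal ideal defined by $f$ in the polynomial ring over $\cO$ on $U_p$ and the Hecke operators away from $M\ell p$. The correspondence $U_p$ has degree $p$ on each component, so it kills $H^0(X,\FF)$ and $H^2(X,\FF)$. Since $U_p\notin\fm$, the Hochschild--Serre spectral sequence of $X\to X/C$, localized at $\fm$, has a single non-zero row. It gives
\[
H^2(C,H^1(X,\FF)_\fm)=H^3(X/C,\FF)_\fm=0.
\]
As $C$ has order $p$, this means that $H^1(X,\FF)_\fm$ is free over $\FF[C]$. Hence $V=H^1(X,\cO)_\fm$ is free over $\cO[C]$, and $\gamma$ has trace $0$ on $V$.

On the other hand, $V\otimes_\cO\overline\QQ_p$ is a direct sum of spaces $\Pi_\ell^{K(\ell)}$. Here each $\Pi$ is the automorphic representation of an ordinary cusp form of weight $2$ lifting $\rhob_0$, with prime-to-$\ell$ conductor dividing $Mp$. Since $p\nmid\ell(\ell-1)$, the element $\gamma$ has no fixed point on $\mathbb P^1(\FF_\ell)$. So its trace on a non-zero summand $\Pi_\ell^{K(\ell)}$ is $0$ if $\Pi_\ell$ is a principal series, and $-1$ if $\Pi_\ell$ is a twist of Steinberg. The second case occurs, because of $f$. Therefore some $\Pi_\ell$ is supercuspidal. Having a $K(\ell)$-fixed vector, it has depth zero, hence conductor $\ell^2$.

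By \S\ref{sec:hida}, $M_1\ell^2$ is thus an ordinary level for some $M_1\mid M$. By Theorem~\ref{raise}, so is $M_1\ell^2L$.\qed

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

Take $N=1$, $\chib_1=\omega_p^{k_0-1}$ and $\chib_2=1$. The congruence \eqref{kummer} in weight $k_0$ reads $B_{1,\chi}\equiv B_{k_0}/k_0\pmod p$. If $p\mid B_{k_0}$, then $1$ is an ordinary level by Proposition~\ref{eis}(a), and so is $L$ by Theorem~\ref{raise}. If $p\nmid B_{k_0}$, the Selmer group vanishes by Stickelberger's theorem, as in \S\ref{sec:A}, so Theorems~\ref{thmB} and~\ref{thmC} apply. In each case the character of the resulting newform is trivial modulo $p$ and has order prime to $p$. It is therefore trivial.\qed

\begin{thebibliography}{WWE}

\bibitem[BM1]{BM1} N. Billerey and R. Menares, \emph{On the modularity of reducible mod $l$ Galois representations}, Math. Res. Lett. 23 (2016).

\bibitem[BM2]{BM2} N. Billerey and R. Menares, \emph{Strong modularity of reducible Galois representations}, Trans. Amer. Math. Soc. 370 (2018).

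\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[DDT]{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, in Current Developments in Mathematics 1995, International Press.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Lecture Notes in Math. 349, Springer, 1973.

\bibitem[DS]{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[Deo]{Deo} S. V. Deo, \emph{Non-optimal levels of some reducible mod $p$ modular representations}, arXiv:2206.06209.

\bibitem[Dia]{Dia} F. Diamond, \emph{Congruence primes for cusp forms of weight $k\geq2$}, Ast\'erisque 196--197 (1991).

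\bibitem[DiSh]{DiSh} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem[DT]{DT} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).

\bibitem[DF]{DF} N. Dummigan and D. Fretwell, \emph{Ramanujan-style congruences of local origin}, J. Number Theory 143 (2014).

\bibitem[Ed]{Ed} B. Edixhoven, \emph{Serre's conjecture}, in Modular forms and Fermat's last theorem, Springer, 1997.

\bibitem[EPW]{EPW} M. Emerton, R. Pollack and T. Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. 163 (2006).

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Hi1]{H1} H. Hida, \emph{Iwasawa modules attached to congruences of cusp forms}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[Hi2]{H2} H. Hida, \emph{Galois representations into $\GL_2(\ZZ_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986).

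\bibitem[Kh]{Kh} C. Khare, \emph{On isomorphisms between deformation rings and Hecke rings}, Invent. Math. 154 (2003).

\bibitem[KM]{KM} A. Kumar and P. K. Mishra, \emph{Certain squarefree levels of reducible modular mod $\ell$ Galois representations}, arXiv:2410.16854.

\bibitem[LPW]{LPW} J. Lang, R. Pollack and P. Wake, \emph{Counting level-raising congruences using modular representation theory}, arXiv:2609.05144.

\bibitem[LW]{LW} J. Lang and P. Wake, \emph{A modular construction of unramified $p$-extensions of $\QQ(N^{1/p})$}, Proc. Amer. Math. Soc. Ser. B 9 (2022).

\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Ne]{Ne} J. Newton, \emph{Geometric level raising for $p$-adic automorphic forms}, Compos. Math. 147 (2011).

\bibitem[Oh]{Oh} M. Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. 463 (1995).

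\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Ri1]{Ri1} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\QQ(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem[Ri2]{Ri2} K. Ribet, \emph{Congruence relations between modular forms}, Proceedings of the ICM (Warsaw, 1983), PWN, 1984.

\bibitem[Ri3]{Ri3} K. Ribet, \emph{Raising the levels of modular representations}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. 81, Birkh\"auser, 1990.

\bibitem[RT]{RT} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).

\bibitem[SW]{SW} C. Skinner and A. Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES 89 (1999).

\bibitem[Th]{Th} J. A. Thorne, \emph{A $p$-adic approach to the existence of level-raising congruences}, arXiv:2212.03591.

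\bibitem[WWE]{WWE} P. Wake and C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021).

\bibitem[Wa]{Wa} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem[Wi]{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

\bibitem[Y]{Y} H. Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. 371 (2019).

\end{thebibliography}

\end{document}
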